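\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{rema}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{exem}[prop]{Example}
\newtheorem{theo}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\epsilon}
\newcommand{\te}{\theta}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\QED}{\nolinebreak\hfill$\blacksquare$\medbreak\par}

\title{Geodesic foliations of flat four-manifolds and geodesic motions of flat three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
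\maketitle

\begin{abstract}
A geodesic motion of a Riemannian manifold is a unit vector field such that the points of the manifold, moving along geodesics with these initial velocities, never collide. We classify the continuous geodesic motions of all closed flat three-manifolds, which answers for these manifolds a question of Allout, Boukholkhal, Messaci and Zeghib. The result follows from a classification of the continuous one-dimensional geodesic foliations of closed flat four-manifolds. The same theorem shows that a continuous collision-free flow on a three-torus, with arbitrary speeds, is either a stack of planar shear flows or a Mikado flow. We also determine the smooth volume-preserving geodesic motions of $\R^3$, with no periodicity assumption. An example shows that these results fail in all higher dimensions.
\end{abstract}

\section*{Introduction}

Foliations by geodesics are abundant in the simply connected space forms. Those of the round three-sphere are described by distance-decreasing maps of the two-sphere (\emph{cf.}~\cite{GW}), and the fibrations of $\R^3$ by lines form a comparably large family (\emph{cf.}~\cite{Sa},\cite{Ha}). On closed manifolds of non-positive curvature they are much scarcer. Zeghib \cite{Ze} proved that a closed hyperbolic three-manifold has no continuous geodesic foliation. Becker \cite{Be} showed that a smooth geodesic vector field on a closed flat three-manifold is tangent to a totally geodesic foliation of codimension one.

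\bigskip

A time-dependent version of this subject was introduced by Allout, Boukholkhal, Messaci and Zeghib \cite{ABMZ}. A unit vector field $V$ on a complete Riemannian manifold $(M,g)$ defines a \emph{geodesic motion} if all the maps $F_t(x)=\exp_x(tV(x))$, $t\in\R$, are injective. Equivalently, the trajectories foliate the spacetime $(M\times\R,g-dt^2)$ by null geodesics. These authors ask for a characterization of all geodesic motions of a given manifold. They show that a continuous geodesic motion of the Euclidean plane is constant and, in the differentiable setting, they treat the round spheres and the closed hyperbolic three-manifolds. For flat three-manifolds they observe that the planar rigidity breaks down, because of the example
$$V(x,y,z)=\frac{1}{\sqrt2}(\cos z,\sin z,1).$$

\bigskip

We answer their question for all closed flat three-manifolds. Every continuous geodesic motion has the shape of this example: one component of $V$ is constant, and $V$ depends only on the corresponding coordinate (Theorem \ref{two}). This comes from a more general result, in which the speed plays no role. A periodic continuous foliation of $\R^4$ by lines belongs to one of two explicit families (Theorem \ref{one}). In particular we obtain all continuous geodesic foliations of closed flat four-manifolds. Compared with \cite{Be}, the dimension is raised by one and differentiability is dropped.

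\bigskip

Both families are familiar in fluid mechanics, where a collision-free velocity field is a flow with constant pressure. The first contains the shear flows of DiPerna and Majda \cite{DM}. The second consists, up to a Galilean transformation, of flows along disjoint straight tubes, like the Mikado flows of Daneri and Sz\'ekelyhidi \cite{DS}. Smooth flows with constant pressure have long been studied locally (\emph{cf.}~\cite{Ov}). Theorem \ref{one} says that on the three-torus these two constructions give all the continuous ones which are free of collisions for all positive and negative times.

\bigskip

The idea of the proof is as follows. Two particles with different velocities collide when the difference of their positions is parallel to the difference of their velocities. By periodicity, the first difference can be made to point in almost any direction without changing the second. Hence the secants of the set of velocities cannot cover any direction in a stable way. We deduce that small pieces of this set, suitably projected, slide along themselves, and this forces them to be planar.

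\bigskip

Section 1 contains the definitions, the three theorems and a lemma on secants. Theorem \ref{one} is proved in Section 2. In Section 3 we apply it to motions and give an example in higher dimensions. Section 4 deals with smooth volume-preserving motions of $\R^3$ (Theorem \ref{three}). We do not classify the non-periodic motions of $\R^3$ which change the volume.

\section{Preliminaries and statements of results}

\subsection{Line foliations and free motions}

We regard the points of $\RP^{m-1}$ as vector lines of $\R^m$. The projective subspace spanned by two projective subspaces $A$ and $B$ is denoted by $A\vee B$.

\begin{defi}
A \emph{line foliation} of $\R^m$ is a continuous map $D:\R^m\to\RP^{m-1}$ which is constant on each of the lines $x+D(x)$. These lines are its \emph{leaves}.
\end{defi}

Two leaves which meet are equal. A subset of $\R^m$ is \emph{saturated} if it is a union of leaves. In a saturated plane the leaves are disjoint lines, so they are parallel.

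\begin{defi}
A \emph{free motion} of $\R^n$ is a bounded continuous map $V:\R^n\to\R^n$ such that $F_t(x)=x+tV(x)$ is injective for all $t\in\R$, that is
\begin{equation}\label{nc}
x-y\notin\R\,\big(V(x)-V(y)\big)\qquad\mbox{whenever } x\neq y .
\end{equation}
It is a \emph{geodesic motion} if moreover $|V|=1$.
\end{defi}

For a free motion the map $(x,t)\mapsto(F_t(x),t)$ is injective and proper. By invariance of domain it is a homeomorphism of $\R^{n+1}$. Thus the trajectories are the leaves of a line foliation of $\R^{n+1}$, with $D(F_t(x),t)=[V(x):1]$.

\begin{defi}
A line foliation of $\R^4$ is \emph{periodic} if it is invariant under a discrete group $\La$ of translations such that either $\La$ has rank four, or $\La$ has rank three and spans a hyperplane transverse to all the leaves.
\end{defi}

By Bieberbach's theorem, the first case includes the lift of any continuous one-dimensional geodesic foliation of a closed flat four-manifold. The second includes the trajectories of any geodesic motion of a closed flat three-manifold.

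\subsection{Statements of the main theorems}

There are two simple ways of keeping lines of $\R^4$ apart. We call a line foliation \emph{layered} if $\R^4$ is a union of parallel hyperplanes, each of which is a union of parallel saturated planes. The direction of the planes may depend on the hyperplane. We call it \emph{tubular} if there is a point $o\in\RP^3$ such that each connected component of the open set $\{D\neq o\}$ is a union of parallel saturated planes whose direction contains $o$. Here the direction of the planes may depend on the component.

\begin{theo}\label{one}
A periodic line foliation of $\R^4$ is layered or tubular.
\end{theo}

At unit speed only the first family survives, and it takes a simpler form.

\begin{theo}\label{two}
A continuous unit vector field on a closed flat three-manifold is a geodesic motion if and only if its lift to $\R^3$ can be written
\begin{equation}\label{form}
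V(x)=c\,e+\sqrt{1-c^2}\;W(\<x,e\>),
\end{equation}
where $e$ is a unit vector, $c\in[-1,1]$ is a constant and $W$ is a continuous map from $\R$ to the unit circle of $e^\perp$.
\end{theo}

For smooth motions, periodicity may be replaced by conservation of volume. In Lorentzian terms, the next result describes the non-expanding null geodesic foliations of Minkowski four-space.

\begin{theo}\label{three}
A smooth geodesic motion of $\R^3$ preserves volume if and only if it has the form $(\ref{form})$.
\end{theo}

Some such assumption is needed, since the direction field of a fibration of $\R^3$ by pairwise skew lines is a geodesic motion which is not of the form (\ref{form}).

\subsection{Some preliminary results}\label{prelim}

Let $D$ be a periodic line foliation of $\R^4$. Given two leaves, there is a vector hyperplane $H$, transverse to both, such that $\La_H:=\La\cap H$ is a lattice of $H$. In rank four this holds because rational hyperplanes are dense; in rank three we take the span of $\La$. We call such a hyperplane a \emph{section}.

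Write $\R^4=H\times\R$, and let $\Om$ be the open set of points of $H$ whose leaf is transverse to $H$. On $\Om$ we have $D=[V:1]$, where $V:\Om\to H\simeq\R^3$ is continuous, is invariant under $\La_H$ and satisfies (\ref{nc}). Thus $V$ is the expression of $D$ in an affine chart of $\RP^3$. A path of $\R^4$ whose leaves are transverse to $H$ can be slid along the leaves to a path of $\Om$, with the same values of $D$.

\bigskip

Fix linear coordinates on $H$. For $w=(w^1,w^2,w^3)$ with $w^3>0$ we set $[w]=(w^1/w^3,w^2/w^3)\in\R^2$. The proof of the following lemma uses the device of removing unstable values, which comes from dimension theory (\emph{cf.}~\cite{HW}). A continuum is a non-empty compact connected set.

\begin{lemm}\label{secant}
Let $x,y:[0,1]\to\Om$ be two paths, and set $\al=V\circ x$, $\be=V\circ y$. Assume that $\al(s)-\be(t)$ has positive third coordinate on the square $Q=[0,1]^2$, and write
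$$\Phi(s,t)=\big(g(s,t),h(s,t)\big):=[\al(s)-\be(t)].$$
Let $c$ be a number such that $g(0,t)<c<g(1,t)$ for all $t$. Then there is a continuum of $Q$, joining the side $t=0$ to the side $t=1$, on which $\Phi$ is constant and $g=c$.
\end{lemm}
\emph{Proof.} Fix $\eps\in(0,1)$, and choose $\eta\in(0,\eps/4)$ such that $g(0,t)+\eta<c<g(1,t)-\eta$ for all $t$. Let $p_1,\dots,p_N$ be the points of $\{c\}\times\eps\Z$ at distance at most $1$ from $\Phi(Q)$.

For each $j$, let $k_j$ be a point of $\La_H$ nearest to $R\,(p_j,1)$. If $R$ is large enough, the map
$$\Psi_j(s,t):=[x(s)+k_j-y(t)]$$
is defined on $Q$ and satisfies $|\Psi_j-p_j|<\eta$. Since $V(x(s)+k_j)=\al(s)$, condition (\ref{nc}) shows that $\Phi\neq\Psi_j$ at every point of $Q$.

Let $\chi_j:\R^2\to[0,1]$ be continuous, equal to $1$ on the disc of radius $\eps/4$ about $p_j$, and supported in the open disc of radius $\eps/2$. These supports are disjoint. Set
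$$\Phi_\eps=(g_\eps,h_\eps):=\Phi-\sum_j(\chi_j\circ\Phi)\,(\Psi_j-p_j),$$
so that $|\Phi_\eps-\Phi|<\eta$. If $\Phi_\eps=p_j$ at some point, then $\chi_j\circ\Phi=1$ there, whence $\Phi=\Psi_j$, which is impossible. Therefore $\Phi_\eps$ omits the whole set $\{c\}\times\eps\Z$.

The closed set $\{g_\eps=c\}$ separates the sides $s=0$ and $s=1$ of the square, so it contains a continuum $C_\eps$ joining the other two sides. On $C_\eps$ the function $h_\eps$ omits $\eps\Z$, so its oscillation is at most $\eps$. Consequently, on $C_\eps$ we have $|g-c|\le\eps$, and the oscillation of $h$ is at most $2\eps$. A Hausdorff limit of the sets $C_\eps$, along a sequence $\eps\to0$, has the required properties. \QED

\section{Proof of Theorem \ref{one}}

Throughout this section $D$ is a periodic line foliation of $\R^4$. By a \emph{path of directions} we mean a path $D\circ x$ of $\RP^3$, where $x$ is a path of $\R^4$. We call it \emph{straight} if it lies in a projective line. We first determine the shape of the image of $D$ (Propositions \ref{coplanar} and \ref{image}), and then recover the foliation (Propositions \ref{layered} and \ref{tubular}).

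\subsection{The set of directions}

\begin{prop}\label{coplanar}
Let $y_0\in\R^4$ and $b=D(y_0)$. Let $\al$ be a path of directions which avoids $b$ and is not contained in a line through $b$. Then there is a ball $B$ about $y_0$ with the following property. For every path $y$ of $B$ such that $\be=D\circ y$ is non-constant, some projective plane contains both $\be$ and a non-constant subpath of $\al$.
\end{prop}
\emph{Proof.} The line $b\vee\al(s)$ is not constant, so there is a parameter $s_0$ near which it is not locally constant. Choose a section transverse to the directions $b$ and $\al(s_0)$, and work in the corresponding affine chart. Replace $\al$ by a short subpath near $s_0$, parametrized by $[0,1]$, whose endpoints are not collinear with $b$.

We can then choose linear coordinates in which $\al(s)-b$ has positive third coordinate, and in which the first coordinate of $[\al(0)-b]$ is smaller than that of $[\al(1)-b]$. If $B$ is small enough, then for every path $y$ of $B$, Lemma \ref{secant} applies to $\al$ and $\be$ for all $c$ in some open interval. Fix such a path, with $\be$ non-constant, and let $r_0>0$ be the minimum of the third coordinate of $\al(s)-\be(t)$.

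For each $c$ we obtain a continuum $C_c\subset Q$ and a vector $d_c=(c,h_c,1)$ such that
\begin{equation}\label{match}
\al(s)=\be(t)+r\,d_c\quad\mbox{with } r=r(s,t)\geq r_0,\qquad\mbox{for all }(s,t)\in C_c .
\end{equation}
The projection of $C_c$ on the $t$-axis is $[0,1]$, and its projection on the $s$-axis is a compact interval $I_c$. There is at most one $c$ for which $\be$ lies in a line parallel to $d_c$, and we discard it.

The remaining pairs $(d_c,I_c)$ form an uncountable subset of a separable metric space, so one of them is not isolated. Changing notation, we get such pairs
$$(d_j,I_j)\longrightarrow(d,I),\qquad \delta_j:=d_j-d\neq0 .$$
We may assume that $\delta_j/|\delta_j|$ converges to a vector $\delta$. The vectors $\delta_j$ and $\delta$ lie in the plane $\{w^3=0\}$. Let $\pi$ be the projection onto this plane along $d$, and set
$$K:=\pi(\be([0,1]))=\pi(\al(I)),\qquad Z:=\pi(\al(\partial I)).$$
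The two expressions for $K$ agree by (\ref{match}). The set $K$ is a continuum not reduced to a point, so $\al$ is non-constant on $I$. The set $Z$ has at most two points. Since $I_j\to I$ and $\al$ is uniformly continuous, there are numbers $\eta_j\to0$ such that $\pi(\al(I_j\setminus I))$ lies within distance $\eta_j$ of $Z$.

We claim that $K\subset Z+\R\delta$. Let $q=\pi(\be(t))$ be a point of $K$, and fix $j$. By (\ref{match}) there are $s\in I_j$ and $r\geq r_0$ with $\al(s)=\be(t)+r\,d_j$, that is
$$\pi(\al(s))=q+r\,\delta_j .$$
If $s\notin I$, this point is within $\eta_j$ of $Z$. If $s\in I$, it belongs to $K$ and we repeat the step from it. Each step advances by at least $r_0|\delta_j|$ in the direction $\delta_j$, and $K$ is bounded, so the process stops. Hence the line $q+\R\delta_j$ passes within $\eta_j$ of $Z$. Letting $j\to\infty$ proves the claim.

Being connected, $K$ lies in a single line. The preimage of this line under $\pi$ is a plane containing $\be$ and $\al(I)$. \QED

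\begin{prop}\label{image}
At least one of the following holds:
\begin{itemize}
\item[(i)] the image of $D$ lies in a projective plane;
\item[(ii)] there is a point $o\in\RP^3$ such that the line $o\vee D(x)$ is locally constant on the set $\{D\neq o\}$.
\end{itemize}
\end{prop}
\emph{Proof.} We may assume that $D$ is not constant. Observe that a non-constant path which is not contained in a given closed set has a non-constant subpath avoiding that set. We distinguish two cases.

\medskip

\emph{First case: some non-constant path of directions $\al$ has no non-constant straight subpath.} Choose a point $y_0$ near which $D$ is not locally constant, and apply Proposition \ref{coplanar} to a non-constant subpath of $\al$ avoiding $D(y_0)$. After passing to a further non-constant subpath, we may assume that $\al$ lies in a plane $P$. Every non-constant subpath of $\al$ spans $P$.

Now let $y_0$ be any point with $D(y_0)\notin P$. By Proposition \ref{coplanar}, a non-constant path of directions coming from a small ball about $y_0$ would lie in $P$, and this is impossible by continuity. So $D$ is locally constant on the open set $\{D\notin P\}$. Each component of this set is then closed as well as open in $\R^4$. As $D$ takes some values in $P$, the set is empty, and (i) holds.

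\medskip

\emph{Second case: every non-constant path of directions has a non-constant straight subpath.} Call a projective line \emph{special} if it contains a non-constant path of directions. Let $L$ be special and let $b=D(y_0)\notin L$. Applying Proposition \ref{coplanar} to the paths $y$ which start at $y_0$, we get a ball $B$ about $y_0$ such that
\begin{equation}\label{pencil}
D(B)\subset L\vee b .
\end{equation}

It follows that two distinct special lines $L$ and $L'$ meet. Indeed, a non-constant path of directions in $L'$ fails to be locally constant at some parameter where its value $b$ is not on $L$. By (\ref{pencil}) the plane $L\vee b$ contains two points of $L'$, hence all of $L'$.

Assume that (i) fails. Given any plane, there is a non-constant path of directions avoiding it, hence a special line not contained in it. Lines which meet pairwise and do not lie in a common plane pass through a common point. So all the special lines contain a point $o$, and three of them, say $L_1,L_2,L_3$, span $\RP^3$.

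Let $b=D(y_0)\neq o$. The three planes $L_i\vee L_j$ have only $o$ in common, so one of them misses $b$. For these indices, (\ref{pencil}) gives a ball $B$ about $y_0$ with
$$D(B)\subset(L_i\vee b)\cap(L_j\vee b)=o\vee b ,$$
which proves (ii). \QED

\subsection{Recovering the foliation}

\begin{prop}\label{layered}
In case (i) of Proposition \ref{image}, the foliation is layered.
\end{prop}
\emph{Proof.} All the leaves are parallel to a vector hyperplane $E$, so each affine hyperplane $A$ parallel to $E$ is saturated. It is enough to show that $D(A)$ lies in a projective line. In that case the leaves of $A$ are parallel to a vector plane of $E$, whose translates in $A$ are saturated.

Let $x_0,y\in A$ with $D(x_0)\neq D(y)$. We claim that the line $D(x)\vee D(y)$ is constant for $x\in A$ near $x_0$. Choose a section $H$ transverse to both leaves, and slide the points into the plane $A\cap H$. Differences of points of $A\cap\Om$ lie in the vector plane $E\cap H$, and so do differences of their velocities $V$. Let $\det$ denote an area form on this plane.

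If the claim fails, there is a path $x:[0,1]\to A\cap\Om$ such that $u(s):=V(x(s))-V(y)$ never vanishes, while $u(0)$ and $u(1)$ are independent. Set $w=u(0)+u(1)$. Then $\det(u(s),w)$ has opposite signs at $s=0$ and $s=1$.

Since the torus $H/\La_H$ is compact, there are integers $n_j\to\infty$ such that the distance from $n_jw$ to $\La_H$ tends to zero. For large $j$ the path $x_j(s):=x(s)+n_jw$ lies in $A\cap\Om$, and uniformly in $s$ we have
$$V(x_j(s))-V(y)\longrightarrow u(s),\qquad \frac{x_j(s)-y}{n_j}\longrightarrow w .$$
Thus for large $j$ these two vectors never vanish, and their determinant changes sign. They are parallel for some $s$, which contradicts (\ref{nc}) and proves the claim.

If $D$ is not constant on $A$, choose $x_0\in A$ near which $D|_A$ is not locally constant. By the claim, any two lines $D(x_0)\vee D(y)$ and $D(x_0)\vee D(y')$ contain the image of a neighbourhood of $x_0$ in $A$. This image has more than one point, so the two lines coincide. \QED

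\begin{prop}\label{tubular}
In case (ii) of Proposition \ref{image}, the foliation is tubular.
\end{prop}
\emph{Proof.} Let $U$ be a component of $\{D\neq o\}$. It is open and saturated, and its leaves are parallel to a fixed vector plane $\Pi$ containing $o$. Let $A$ be a translate of $\Pi$ which meets $U$. Then $A$ contains a leaf $\ell$ of $U$.

Suppose that $A\not\subset U$, and take a point $z$ in the boundary of $A\cap U$ relative to $A$. Then $D(z)=o$, so the leaf of $z$ lies in $A$ and is not parallel to $\ell$. These two leaves cross, a contradiction. Hence $A\subset U$, and $A$ is saturated. \QED

This completes the proof of Theorem \ref{one}.

\section{Motions of closed flat three-manifolds}

We first restate Theorem \ref{one} in terms of velocities.

\begin{coro}\label{free}
Let $V:\R^3\to\R^3$ be continuous and invariant under a lattice. Then $V$ is a free motion if and only if one of the following holds.
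\begin{itemize}
\item[(a)] There is a unit vector $e$ such that $\<V,e\>$ is constant. Moreover, for each plane $A$ orthogonal to $e$ there is a line $m\subset e^\perp$ such that $V(A)$ lies in a translate of $m$, and $V$ is constant on the lines of $A$ parallel to $m$.
\item[(b)] There is a vector $v$ such that each component $U$ of $\{V\neq v\}$ is a union of lines parallel to a vector line $m_U$. Moreover $V(U)\subset v+m_U$, and $V$ is constant on each of these lines.
\end{itemize}
In both cases the maps $F_t$ preserve volume.
\end{coro}
\emph{Proof.} Let $V$ be a free motion, and apply Theorem \ref{one} to its trajectories. A saturated plane, with direction $\Pi$, meets the hyperplane $t=0$ along a line parallel to $m:=\Pi\cap\{t=0\}$. On this line $V$ is constant, and its value lies in the translate $\{w:(w,1)\in\Pi\}$ of $m$.

If the foliation is layered, its hyperplanes are transverse to $t=0$. Their equations are therefore $\<x,e\>-ct=\mbox{const}$ with $|e|=1$, and we get (a). If it is tubular and $o$ is a value of $D$, then $o=[v:1]$ and we get (b). If it is tubular and $o$ is not a value of $D$, then $\R^4$ is a union of parallel saturated planes, so the foliation is also layered.

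Conversely, in case (a) the map $F_t$ shifts the coordinate $\<x,e\>$ by a constant, and acts on each plane orthogonal to $e$ as a shear followed by a translation. In case (b) the map $F_t-tv$ fixes the set $\{V=v\}$ and translates each of the lines along itself. In both cases $F_t$ is injective, and it preserves volume by Fubini's theorem. \QED

\noindent\emph{Proof of Theorem \ref{two}.} The maps $F_t$ of a closed flat manifold $\R^3/\Gamma$ are injective if and only if their $\Gamma$-equivariant lifts are. So we may work with the lift $V$, which is invariant under a lattice. A field of the form (\ref{form}) is of type (a), hence is a geodesic motion.

Conversely, let $V$ be a geodesic motion. A line meets the unit sphere in at most two points. In case (a), $V$ is therefore constant on each plane orthogonal to $e$, which gives (\ref{form}). In case (b), $V$ is constant on each component of $\{V\neq v\}$. By continuity such a component has no boundary, so $V$ is constant. \QED

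A geodesic motion is called \emph{stationary} if $V$ is tangent to a geodesic foliation. The field (\ref{form}) is stationary exactly when it is constant or $c=0$.

\begin{coro}
On a closed flat three-manifold without non-zero parallel vector fields, that is on a Hantzsche--Wendt manifold, every continuous geodesic motion is stationary.
\end{coro}
\emph{Proof.} The lift $V$ is not constant, so its image lies in a unique circle. The holonomy preserves this circle, hence fixes its centre $c\,e$. Thus $c=0$. \QED

\begin{exem}\label{higher}\normalfont
Let $n\geq4$ and let $(e_1,\dots,e_n)$ be the standard basis of $\R^n$. Choose rational directions $w_1,\dots,w_{n-1}$ which span $\R^{n-1}=e_n^\perp$, normalized so that $|w_j|=1$, and such that $\rho_j:=\<w_j,e_1\>\neq0$. Since $n-1\geq3$, the torus $\T^{n-1}=\R^{n-1}/\Z^{n-1}$ contains pairwise disjoint closed geodesics with these directions. Take disjoint tubes about them, and a non-zero smooth function $\phi_j$ supported in the $j$-th tube and constant in the direction $w_j$. We regard $\phi_j$ as a function on $\T^n$ independent of $x_n$, and set
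$$V=e_1+\sum_{j=1}^{n-1}\rho_j\big((\cos\phi_j-1)\,w_j+\sin\phi_j\,e_n\big).$$
At each point at most one term of the sum is non-zero, and it follows that $|V|=1$. The field $V-e_1$ is constant along its own orbits and has zero divergence, so $F_t-te_1$ is a volume-preserving flow. Thus $V$ is a smooth volume-preserving geodesic motion of $\T^n$.

Its image is a union of $n-1$ circular arcs and spans $\R^n$ affinely, so no component $\<V,e\>$ is constant. The trajectories are also invariant under the translation $(e_1,1)$, so they define a geodesic foliation of $\T^{n+1}$. Its set of directions lies in no hyperplane and contains no segment. Hence none of the three theorems extends to higher dimensions.
\end{exem}

\section{The case of $\R^3$ and volume-preserving motions}

We now prove Theorem \ref{three}. We saw in the proof of Corollary \ref{free} that fields of the form (\ref{form}) preserve volume; periodicity played no role there. Conversely, let $V$ be a smooth volume-preserving geodesic motion of $\R^3$, and set $N=dV$. Then $\det(\mathrm{Id}+tN)=1$ for all $t$, so $N$ is nilpotent. Since $|V|=1$, its image lies in $V^\perp$.

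\begin{lemm}\label{rank}
The rank of $N$ is everywhere at most one.
\end{lemm}
\emph{Proof.} Suppose that the open set $U_2$ where $N$ has rank two is not empty. There $N$ has a single Jordan block, and $\mathrm{Im}\,N=\ker N^2=V^\perp$. So locally there is an orthonormal frame $(K,L,V)$ with
$$NK=0,\qquad NL=aK,\qquad NV=bL+\mu K,\qquad ab\neq0 .$$
A dot will denote differentiation along $K$. We have $\dot V=0$, hence $\dot K=\kappa L$ and $\dot L=-\kappa K$ for some function $\kappa$. For any vector $Y$, the symmetry of second derivatives gives $\dot NY=(\partial_YN)K=-N\partial_YK$. As $\<\partial_YK,V\>=-\<K,NY\>$, we deduce that
$$\<\dot NY,L\>=b\,\<K,NY\>.$$
Differentiating $\<NL,L\>=0$ now gives $ab-a\kappa=0$, that is $\kappa=b$. Differentiating $b=\<NV,L\>$ gives $\dot b=b\mu-\kappa\mu=0$. Therefore each integral curve of $\ker N$ in $U_2$ is an arc of a circle, lying in a plane orthogonal to $V$.

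Fix $x_0\in U_2$ and set $v_0=V(x_0)$. Near $x_0$ the map $V$ is a submersion to $\Sp^2$, so these circles can be parametrized, for $v$ near $v_0$, by
$$X(v,\te)=z(v)+r(v)\,u(v,\te),\qquad \te\in\R .$$
Here $u(v,\cdot)$ describes the unit circle of $v^\perp$ with unit speed, $X(v_0,0)=x_0$, and $V\circ X=v$ near $(v_0,0)$.

As long as the arc $X(v_0,[0,\te])$ stays in $U_2$, so do the neighbouring arcs, and they remain integral curves of $\ker N$. Thus $V\circ X=v$ along them, and
\begin{equation}\label{inverse}
N\circ X_v=\mathrm{Id}\qquad\mbox{on } v^\perp .
\end{equation}
This identity passes to the limit in $\te$, and it forces $N$ to have rank two. So the whole circle $X(v_0,\R)$ lies in $U_2$, and (\ref{inverse}) holds along it.

The vector $u_\te$ spans $\ker N$. Wherever (\ref{inverse}) holds, the vector $X_v(u_\te)$ therefore belongs to $\ker N^2=v^\perp$ but not to $\ker N$. The first property reads
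$$0=\<X_v(u_\te),v\>=\<dz(u_\te),v\>-r\<u,u_\te\>=\<dz(u_\te),v\>.$$
This holds near $(v_0,0)$, so the one-form $\<dz,v\>$ vanishes near $v_0$. Taking its exterior derivative, we see that $dz$ is a symmetric endomorphism of $v_0^\perp$. The second property says that, for $v=v_0$, the function
$$\<X_v(u_\te),u\>=\<dz(u_\te),u\>+dr(u_\te)=\frac{d}{d\te}\Big(\frac12\<dz(u),u\>+dr(u)\Big)$$
never vanishes. This is impossible for the derivative of a periodic function. \QED

The first step of the next proof is a continuation argument of the kind used in \cite{HN} for the rulings of a developable surface.

\begin{lemm}\label{circle}
There is a unit vector $e$ such that $\<V,e\>$ is constant.
\end{lemm}
\emph{Proof.} We may assume that the open set $U_1=\{N\neq0\}$ is not empty. There $N$ is nilpotent of rank one, so $\mathrm{Im}\,N\subset\ker N$. Locally $V$ takes its values in a regular curve, whose tangent line is $\mathrm{Im}\,N$. Hence $V$ and $\mathrm{Im}\,N$ are constant along the integral curves of $\mathrm{Im}\,N$, and these curves are straight.

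Let $x(\sigma)$ be a curve of $U_1$ such that $\ga(\sigma):=V(x(\sigma))$ is regular, and set $X(\sigma,s)=x(\sigma)+s\ga'(\sigma)$. As long as the segment $X(0,[0,s])$ stays in $U_1$, we have $V\circ X=\ga$ near it, so $NX_\sigma=\ga'(0)\neq0$. This identity passes to the limit in $s$, so the segment never leaves $U_1$. We conclude that for every $x\in U_1$ the field $V$ is constant on the complete line $x+\mathrm{Im}\,N_x$.

Let $x,y\in U_1$, and let $K_x$ and $K_y$ span the images of $N_x$ and $N_y$. Then
\begin{equation}\label{dep}
\det\big(K_x,K_y,V(x)-V(y)\big)=0 .
\end{equation}
Otherwise we could solve $(x+sK_x)-(y+s'K_y)=t\,(V(x)-V(y))$ for $s,s',t$, contradicting (\ref{nc}).

Fix a regular arc $\ga$ as above, and let $y\in U_1$. The line $T_y=V(y)+\R K_y$ meets the unit sphere only at $V(y)$. On a subarc of $\ga$ avoiding this point, (\ref{dep}) gives $\det(\ga',K_y,\ga-V(y))=0$. This says that the subarc lies in a plane containing $T_y$.

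Applying this to one point $y$ and shortening $\ga$, we may assume that $\ga$ lies in a plane $P$. Being an arc of a circle, every subarc of $\ga$ spans $P$. Applying the same fact to an arbitrary $y\in U_1$, we get $T_y\subset P$. If $e$ is a unit normal to $P$, the differential of $\<V,e\>$ thus vanishes on $U_1$. It also vanishes outside $U_1$, where $N=0$. \QED

The last ingredient is the planar rigidity theorem of \cite{ABMZ}, for which we include a short proof.

\begin{lemm}\label{plane}
A continuous geodesic motion $W$ of $\R^2$ is constant.
\end{lemm}
\emph{Proof.} Write $W=e^{i\phi}$ with $\phi$ continuous. Fix $x$, and set
$$\nu(y)=e^{i(\phi(x)+\phi(y))/2},\qquad G(y)=\<y-x,\nu(y)\>.$$
The vector $W(y)-W(x)$ is orthogonal to $\nu(y)$. If $G(y)=0$, condition (\ref{nc}) therefore forces $W(y)=W(x)$. In that case $\nu(y)=\pm W(x)$, so $y$ lies on the line $\ell_x=x+W(x)^\perp$.

Thus $G$ has no zero in the two half-planes bounded by $\ell_x$. Its signs there are opposite, as we see at the points $x\pm sW(x)$ for small $s>0$. So $G$ vanishes on $\ell_x$, and $W$ is constant on $\ell_x$. Two of these lines cannot cross, so $W(y)=\pm W(x)$ for all $x$ and $y$. By continuity $W$ is constant. \QED

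By Lemma \ref{circle} we have $\<V,e\>=c$. If $|c|=1$ then $V$ is constant. Otherwise $V=c\,e+\sqrt{1-c^2}\,W$, where $W$ is a unit field orthogonal to $e$. The restriction of $W$ to each plane orthogonal to $e$ satisfies (\ref{nc}), so it is constant by Lemma \ref{plane}. Hence $V$ has the form (\ref{form}), and Theorem \ref{three} is proved.

\end{document}
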